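\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WE}{\mathcal{W}_E}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Par}{\mathrm{Parity}}
\newcommand{\CP}{\mathrm{CostParity}}
\newcommand{\Bnd}{\mathrm{Bounded}}
\newcommand{\LBnd}{\mathrm{LimitBounded}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EXP}{\mathrm{EXPTIME}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Positional strategies and exact complexity\\ for infinite-state boundedness games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We settle two questions about games with boundedness conditions on infinite graphs.

The first concerns memory. Eve has positional winning strategies in finitary parity games, and more generally in parity games with costs, over arbitrary arenas. This confirms a conjecture of Chatterjee and Fijalkow and solves a problem they left open. With $\ell$ odd priorities, giving up memory multiplies the response bound by at most $\ell$, and this factor is optimal.

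The second concerns pushdown arenas. Solving pushdown $\omega B$ games is $2\EXP$-complete. It is $\EXP$-complete for a fixed number of counters, for hierarchical counters, and for finitary parity and cost-parity conditions. The bound that Eve can eventually enforce is triply exponential in the worst case, and doubly exponential for these subclasses.
\end{abstract}

\section{Introduction}

\noindent{\bf Games with bounds.}
A parity condition asks that almost every request be answered, and says nothing about the delay. The \emph{finitary} parity condition~\cite{AH98,CHH09} also asks for a bound on the delays, which may depend on the play. In \emph{parity games with costs}~\cite{FZ14}, delays are measured by costs on the edges, so that parity (all costs zero) and finitary parity (all costs one) become special cases. More general still are the \emph{$\omega B$-conditions}~\cite{BC06}, which combine a parity condition with counters that must stay bounded.

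\para{Memory over infinite arenas.}
On finite arenas Eve needs no memory for finitary parity~\cite{CHH09} or for cost-parity~\cite{FZ14}. For countable arenas, Chatterjee and Fijalkow~\cite{CF13} proved that she needs none for finitary B\"uchi, and at most $\ell+1$ memory states for finitary parity with $\ell$ odd priorities. They conjectured that positional strategies suffice, and left open whether finite memory suffices for cost-parity.

Positionality over infinite arenas has since been characterized by universal graphs~\cite{Ohl23}, and closure under countable unions is known for large classes of objectives~\cite{OS26,Sun26}. Cost-parity is the union over $N$ of the conditions with response bound $N$. However, these conditions are not positional (Example~\ref{ex:tight}), so the union theorems do not apply to this decomposition. For general counter conditions, Fijalkow, Horn, Kuperberg and Skrzypczak~\cite{FHKS15} showed that memory cannot be bounded even at the price of larger counter values.

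\para{Pushdown boundedness games.}
Pushdown parity games are $\EXP$-complete~\cite{Wal01}. Pushdown $\omega B$ games were shown decidable in~\cite{CF13}, through a collapse to a uniform eventual bound and a result on two-way cost automata~\cite{BCKPV14}. That paper gives a doubly exponential lower bound on the collapse, but no upper bound for games. It obtains $\EXP$-completeness for finitary parity when the stack is also required to stay bounded. Lang~\cite{Lang14} decided pushdown reachability games with counters by saturation, and Benedikt et al.~\cite{BCCV15} studied the complexity of boundedness for two-way automata with a counter that is never reset. To our knowledge, the complexity of pushdown $\omega B$ games was open, as was that of pushdown finitary parity games.

\para{Our contributions.}

\smallskip\noindent{\it Strategy complexity.}
We lower the memory for finitary parity from $\ell+1$ to $1$, for all cost-parity games and all arenas, with an optimal estimate of the resulting response bound (Theorem~\ref{thm:pos}).

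\smallskip\noindent{\it Pushdown games.}
We determine the complexity of pushdown $\omega B$ games and the order of growth of their collapse bound (Theorem~\ref{thm:pd}). Unrestricted counters turn out to cost one more exponential than hierarchical ones. We deduce that pushdown finitary parity and cost-parity games are $\EXP$-complete, with no condition on the stack (Theorem~\ref{thm:pdcost}).

\para{Earlier ideas that we use.}
Playing as after an extremal history is a classical route to positionality~\cite{EJ91,Ohl23}, applied to costs on finite arenas in~\cite{FZ14}. Our layers are a version of the slices of~\cite{CF13} and of an argument of~\cite{OS26}. Tracking the most important pending request, and letting Eve restart finitely often, both come from~\cite{CF13}. Section~\ref{sec:pd} builds on Walukiewicz's game of claims~\cite{Wal01}. It also uses the method of Colcombet and L\"oding~\cite{CL08} and Boja\'nczyk~\cite{Boj15}, which compares runs lexicographically and replaces a bound by an $\omega$-regular condition. What we add to the game of claims is a set of \emph{threads}, which control the counters while the stack is being popped.

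\section{Definitions}

\noindent{\bf Arenas and strategies.}
An \emph{arena} is a directed graph of any cardinality, possibly with parallel edges, in which every vertex has an outgoing edge and belongs to Eve or to Adam. The owner of the current vertex picks the next edge, and this produces a \emph{play} $\pi=e_0e_1\cdots$. A \emph{strategy} picks an edge as a function of the history. It is \emph{positional} if it depends only on the current vertex. A \emph{condition} $\Omega$ is a set of plays, and $\WE(\Omega)$ is the set of vertices from which Eve can ensure $\Omega$. We write $[d]=\{0,\dots,d\}$.

\para{Parity conditions.}
Each edge has a priority $c(e)\in[d]$. Priorities on vertices, as in~\cite{CF13,FZ14}, are the special case where $c(e)$ depends only on the source of $e$. The condition $\Par$ holds if the least priority seen infinitely often is even. On every arena, Eve has one positional strategy that ensures $\Par$ from all of $\WE(\Par)$~\cite{EJ91,Zie98}.

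An edge of odd priority is a \emph{request}. It is \emph{answered} by any later edge of smaller even priority, and is \emph{pending} until then. Thus $\Par$ says that all but finitely many requests are answered.

\para{Cost-parity and finitary conditions.}
Each edge also has a cost $w(e)\in\N$. If $e_i$ is a request first answered by $e_j$, let $\dist_i(\pi)=w(e_i)+\dots+w(e_{j-1})$. Let $\dist_i(\pi)=\infty$ if the request is never answered, and $\dist_i(\pi)=0$ if $e_i$ is not a request. Define
\[
\CP(N)=\{\pi\mid \limsup_i\dist_i(\pi)\le N\},\qquad \CP=\bigcup_{N\in\N}\CP(N).
\]
These conditions are prefix-independent and imply $\Par$. \emph{Finitary parity} is the case where all costs are $1$.

\para{$\omega B$-conditions.}
There are $k$ counters, initially $0$, and each edge increments, resets or ignores each of them. A play is in $\Bnd(N)$ if none of its factors increments a counter more than $N$ times without resetting it. It is in $\LBnd(N)$ if it has a suffix in $\Bnd(N)$. Let $\Bnd=\bigcup_N\Bnd(N)$. The $\omega B$-condition is $\Bnd\cap\Par$.

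The condition is \emph{hierarchical} if the effect of each edge is given by an \emph{action} $h\in[2k]$, as follows: counter $j\in\{1,\dots,k\}$ is reset if $h<2j-1$, incremented if $h=2j-1$, and unchanged if $h>2j-1$. Then $\Bnd(N)$ says that, for each odd $p$, a factor whose actions are all at least $p$ contains at most $N$ actions equal to $p$.

\section{Strategy complexity for cost-parity conditions over infinite-state games}
\label{sec:pos}

Fix an arena $\A$ in which $\ell$ odd priorities occur, and let $W=\WE(\CP)$. For $v\in W$, let $b(v)$ be the least $N$ such that $v\in\WE(\CP(N))$, and $b(v)=\infty$ if there is none. This section proves the following theorem.

\begin{theorem}[Positional strategies for cost-parity games]\label{thm:pos}
Eve has a positional strategy such that:
\begin{enumerate}
\item it ensures $\CP$ from every $v\in W$;
\item it ensures $\CP(\ell\cdot b(v))$ from every $v\in W$ with $b(v)<\infty$.
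\end{enumerate}
In particular she has positional winning strategies in all finitary parity games. The factor $\ell$ cannot be improved.
\end{theorem}

The proof has three steps. We cut winning strategies into layers that obey a uniform bound. We then select a set of edges along which pending requests accumulate bounded cost. Finally we show that Eve wins the parity game restricted to these edges.

\subsection{Layers with a uniform bound}

For each $v\in W$ fix a winning strategy $\sigma_v$ from $v$, which ensures $\CP(b(v))$ if $b(v)$ is finite. Let $T_v$ be the tree of finite plays from $v$ consistent with $\sigma_v$, and let $T$ be the disjoint union of these trees. By prefix-independence, every node of $T$ ends in $W$. A finite path is \emph{$N$-late} if its first edge is a request, none of its edges answers that request, and its total cost exceeds $N$.

\begin{lemma}\label{lem:layers}
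The nodes of $T$ can be partitioned into layers $L_\alpha$, indexed by ordinals and equipped with bounds $N_\alpha\in\N$, such that:
\begin{enumerate}
\item the index does not increase from a node to its children;
\item $L_\alpha$ is a tree and contains no $N_\alpha$-late path;
\item if $L_\alpha$ meets $T_v$, then $N_\beta\le b(v)$ for all $\beta\le\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order $W$ so that $b$ is non-decreasing, and treat the trees $T_v$ in this order. Suppose that the set $U$ of nodes of $T_v$ not yet in a layer is non-empty and prefix-closed. We claim that there are $t\in U$ and $N\in\N$, with $N=b(v)$ if $b(v)$ is finite, such that the subtree of $U$ rooted at $t$ contains no $N$-late path.

Otherwise we can build an infinite branch of $T_v$ that runs through infinitely many late paths, one after the other. If $b(v)$ is finite we take them all $b(v)$-late, and if not we take the $m$-th one $m$-late. In both cases the branch contradicts the choice of $\sigma_v$.

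Make this subtree the next layer, with bound $N$. What remains of $U$ is prefix-closed, so we can continue transfinitely until $T_v$ is exhausted. A child of a node of the new layer is either in that layer or was removed earlier, which gives item~1. Items~2 and~3 hold by construction.\qed
\end{proof}

\subsection{Urgencies and safe edges}

Let $t\in L_\alpha$, and consider the path from the root of $L_\alpha$ to $t$. The \emph{urgency} of $t$ is the triple $\mu(t)=(\alpha,p,r)$ defined as follows. The number $p$ is the least priority of a request of this path that is pending at $t$. The number $r$ is $N_\alpha$ minus the cost of the suffix starting with the oldest pending request of priority $p$. If no request is pending, $(p,r)=(\infty,0)$. By Lemma~\ref{lem:layers}, $0\le r\le N_\alpha$. Urgencies are well-ordered lexicographically.

If $t$ and its child $te$ lie in the same layer, then $\mu(te)=\mu(t)\oplus e$, where
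\[
(\alpha,p,r)\oplus e=
\begin{cases}
(\alpha,\infty,0)&\text{if $c(e)<p$ and $c(e)$ is even,}\\
(\alpha,c(e),N_\alpha-w(e))&\text{if $c(e)<p$ and $c(e)$ is odd,}\\
(\alpha,p,r-w(e))&\text{if $c(e)\ge p$.}
\end{cases}
\]

For $v\in W$, let $\mu(v)$ be the least urgency of a node ending in $v$, and let $\alpha(v)$ be its first component. Nodes that attain this minimum are called \emph{minimal}. An edge $e$ from $v\in W$ to $v'\in W$ is \emph{safe} if one of the following holds:
\begin{itemize}
\item $\alpha(v')<\alpha(v)$;
\item the last component of $\mu(v)\oplus e$ is non-negative and $\mu(v')\le\mu(v)\oplus e$.
\end{itemize}

If $t$ is minimal and $te\in T$, then $e$ is safe. Indeed its target $v'$ satisfies $\mu(v')\le\mu(te)$, and either $te$ lies in a lower layer than $t$ or $\mu(te)=\mu(t)\oplus e$. Hence all edges leaving a vertex of Adam in $W$ are safe, and every vertex of Eve in $W$ has a safe outgoing edge. Let $\A'$ be the arena formed by $W$ and the safe edges.

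\begin{lemma}\label{lem:safe}
Let $e_0e_1\cdots$ be a play of $\A'$, visiting $v_0,v_1,\dots$. The sequence $\alpha(v_m)$ is non-increasing, so it equals some $\alpha$ for all $m\ge i_0$. Let $e_i$, with $i\ge i_0$, be a request not answered by any of $e_{i+1},\dots,e_j$. Then:
\begin{enumerate}
\item $\mu(v_{m+1})\le\mu(v_m)\oplus e_m\le\mu(v_m)$ for $i\le m\le j$;
\item $w(e_i)+\dots+w(e_j)\le\ell N_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality of item~1 holds because $e_m$ is safe and the layer is constant. The second holds in the last two cases of the definition of $\oplus$, so we show that the first case does not occur. It does not occur for $e_i$, whose priority $q$ is odd, and the second component of $\mu(v_{i+1})$ is at most $q$. As long as the second component is at most $q$, an edge falling in the first case would answer $e_i$, and any other edge keeps this component at most $q$. Item~1 follows by induction.

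For item~2, let
\[
\Phi(\alpha,p,r)=N_\alpha\cdot|\{\text{odd priorities of $\A$ below }p\}|+r .
\]
For fixed $\alpha$ and $0\le r\le N_\alpha$, this function is non-decreasing for the lexicographic order. On urgencies its values lie between $0$ and $\ell N_\alpha$. In the last two cases of $\oplus$ we have $\Phi(\mu\oplus e)+w(e)\le\Phi(\mu)$. Hence $w(e_m)\le\Phi(\mu(v_m))-\Phi(\mu(v_{m+1}))$ for $i\le m\le j$, and the sum telescopes.\qed
\end{proof}

\subsection{Constructing the positional strategy}

When some costs are zero, Lemma~\ref{lem:safe} does not force requests to be answered. The next lemma deals with this.

\begin{lemma}\label{lem:parity}
Eve ensures $\Par$ from every vertex of $\A'$.
\end{lemma}

\begin{proof}
Eve remembers a minimal node $t$ ending in the current vertex. At her own vertices she plays the edge prescribed at $t$, which is safe. After an edge $e$ has been played, she replaces $t$ by $te$ if $te$ is minimal. Otherwise she \emph{switches} to a minimal node ending in the new vertex.

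Suppose that a resulting play violates $\Par$. Then some request $e_i$ with $i\ge i_0$ is never answered. Let $m\ge i$, and let $t$ be the node remembered at $v_m$. The layer of $te_m$ is between $\alpha(v_{m+1})$ and $\alpha(v_m)$, which are equal. So $\mu(te_m)=\mu(v_m)\oplus e_m$, and Lemma~\ref{lem:safe} gives
\[
\mu(v_{m+1})\le\mu(te_m)\le\mu(v_m).
\]
The first inequality is strict at every switch. Since urgencies are well-ordered, there are finitely many switches. The play therefore shares a suffix with a branch of $T$, and so satisfies $\Par$, a contradiction.\qed
\end{proof}

We can now prove the two items of Theorem~\ref{thm:pos}. By Lemma~\ref{lem:parity} and the positional determinacy of parity games, Eve has a positional strategy that ensures $\Par$ everywhere in $\A'$. As $\A'$ contains all of Adam's edges from $W$, it is also a strategy in $\A$.

Consider a play from $v\in W$ consistent with it, and let $\alpha\le\alpha(v)$ be its eventual layer. All but finitely many requests are answered, and by Lemma~\ref{lem:safe} all but finitely many are answered with cost at most $\ell N_\alpha$. So the play is in $\CP(\ell N_\alpha)$. Finally, $\alpha(v)$ is at most the layer of the root of $T_v$, so $N_\alpha\le b(v)$ by Lemma~\ref{lem:layers}.

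\subsection{Lower bounds}

The following example shows that the factor $\ell$ is optimal, which completes the proof of Theorem~\ref{thm:pos}.

\begin{example}\label{ex:tight}
Let $\ell,N\ge1$. Adam owns the vertices $s$ and $y$, and Eve owns $x_1,\dots,x_\ell$. The edges, labelled by (priority, cost), are
\[
s\xrightarrow{(2i-1,\,N)}x_i,\qquad x_i\xrightarrow{(2i-2,\,\ell N)}y\quad(1\le i\le\ell),\qquad y\xrightarrow{(0,\,0)}s,
\]
\[
s\xrightarrow{(2i-3,\,0)}x_i,\qquad x_i\xrightarrow{(2\ell,\,N)}x_{i-1}\quad(2\le i\le\ell).
\]
With memory, Eve ensures $\CP(N)$: after request $2i-1$ she moves to $y$ from $x_i$, descending to $x_i$ first if necessary.

Now fix a positional strategy. If it moves to $y$ from some $x_i$ with $i\ge2$, Adam always enters $x_i$ with request $2i-3$, which is answered only after $y$. Otherwise he always enters $x_\ell$ with request $2\ell-1$, which is answered only after $x_1$. In both cases every response costs $\ell N$.

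To obtain a finitary parity game, replace each edge of cost $w$ by a path of $w+1$ edges of cost one. The first keeps the original priority and the others get priority $2\ell$. Eve then ensures the bound $N+2$ with memory, and no bound below $\ell N$ without.
\end{example}

\begin{remark}
Theorem~\ref{thm:pos} does not extend to $\omega B$-conditions, even with one counter and finite memory. By~\cite{FHKS15}, for all $K,N\ge 1$ there is a finite arena $G_{K,N}$ with one counter and a target, with two properties. Eve can reach the target while keeping the counter at most $K(K+3)$. No strategy with $K+1$ memory states reaches it while keeping the counter below $N$. Let Adam choose $K$ once, and then repeatedly choose $N$ and play $G_{K,N}$. Reaching the target resets the counter and gives priority $0$, and all other priorities are $1$. Eve wins this game, but Adam defeats any strategy with $K+1$ memory states by choosing $K$ and then $N=1,2,\dots$.
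\end{remark}

\section{Pushdown $\omega B$ games}
\label{sec:pd}

\noindent{\bf Pushdown arenas.}
A pushdown arena is given by a finite set $Q$ of states, each owned by one player, a stack alphabet $\Gamma$, and a finite set $\Delta$ of transitions. A transition applies to a given state and top symbol. It moves to a target state, and it pushes a symbol, pops one, or \emph{skips} (leaves the stack as it is). The bottom symbol $\bot\notin\Gamma$ is never pushed or popped, and some transition applies in every configuration. Priorities, costs and counter actions are attached to transitions. \emph{Solving} the game means deciding whether Eve wins from a given configuration $(q_0,\bot)$.

We use the following result of Chatterjee and Fijalkow.

\begin{theorem}[Collapse~\cite{CF13}]\label{thm:collapse}
If Eve wins a pushdown $\omega B$ game from some configuration, then from this configuration she ensures $\LBnd(N)\cap\Par$ for some $N\in\N$.
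\end{theorem}

The \emph{collapse bound} of a game is the least $N$ such that $\WE(\Bnd\cap\Par)=\WE(\LBnd(N)\cap\Par)$. The main result of this section is the following.

\begin{theorem}[Complexity of pushdown $\omega B$ games]\label{thm:pd}
\begin{enumerate}
\item Solving pushdown $\omega B$ games is $2\EXP$-complete. It is hard even when all priorities are $0$.
\item The problem is $\EXP$-complete for hierarchical conditions, and for each fixed number of counters.
\item The collapse bound is at most triply exponential in the size of the game, and some games of size polynomial in $n$ have collapse bound at least $2^{2^{2^n-2}}$. In the cases of item~2 it is at most doubly exponential.
\end{enumerate}
\end{theorem}

The last estimate matches the doubly exponential lower bound of~\cite{CF13}, which needs only one counter.

\subsection{A finite game for hierarchical conditions}

Let $\G$ be a pushdown game with a hierarchical condition, where $d\ge 2$ is even. The \emph{label} of a transition is its pair (priority, action), an element of $S=[d]\times[2k]$. We view $S$ as a monoid under componentwise minimum. The label of a sequence of transitions is the product of their labels.

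An \emph{exit} is an element of $X=Q\times S$. It describes a way of removing the current top symbol, by giving the state reached and the label of the path followed. For $s\in S$ and $x=(r,t)\in X$, let $s\cdot x=(r,st)$.

We define a finite game $\HH$. Its positions are triples $(q,a,R)$, where $q\in Q$, $a\in\Gamma\cup\{\bot\}$, and $R\subseteq X$ is called the \emph{claim}. The initial position is $(q_0,\bot,\emptyset)$. A round that does not end the play outputs a \emph{forward label} in $S$ and a set of \emph{links} $(x,g,x')$. Here $x$ is in the old claim, $x'$ is in the new claim, and $g\in[2k]$ is the \emph{action} of the link.

In a round from $(q,a,R)$, the owner of $q$ picks a transition that applies to $(q,a)$. Let $s$ be its label and $q'$ its target.
\begin{itemize}
\item \emph{Pop.} The play ends, and Eve wins if and only if $(q',s)\in R$.
\item \emph{Skip.} Eve picks $R'$ with $s\cdot R'\subseteq R$, and the play moves to $(q',a,R')$. The forward label is $s$. The links are $(s\cdot y,2k,y)$ for $y\in R'$.
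\item \emph{Push of $a'$.} Eve picks $R'\subseteq X$. For each $x'=(r,t)\in R'$ she also picks $R_{x'}\subseteq X$ with $st\cdot R_{x'}\subseteq R$. Adam then has two options.
\begin{itemize}
\item He \emph{enters}, moving to $(q',a',R')$. The forward label is $s$. The links are $(st\cdot y,g,x')$ for $x'=(r,t)\in R'$ and $y\in R_{x'}$, where $g$ is the action in the label of $y$.
\item He \emph{jumps} with some $x'=(r,t)\in R'$, moving to $(r,a,R_{x'})$. The forward label is $st$. The links are $(st\cdot y,2k,y)$ for $y\in R_{x'}$.
\end{itemize}
\end{itemize}

A \emph{thread} is a finite or infinite sequence of links $(x_i,g_i,x_{i+1}),(x_{i+1},g_{i+1},x_{i+2}),\dots$ output by consecutive rounds. Call an infinite sequence of numbers \emph{good} if the least number occurring infinitely often in it is even. Eve wins an infinite play of $\HH$ if:
\begin{enumerate}
\item[(a)] the priorities of the forward labels form a good sequence;
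\item[(b)] the actions of the forward labels form a good sequence;
\item[(c)] the actions along every infinite thread form a good sequence.
\end{enumerate}
Forward labels describe what has happened before the current point. A thread describes, in reverse order, what will happen when the pending pushes are undone.

A nondeterministic B\"uchi automaton with $m=\poly(|X|)$ states recognizes the violations of (a)--(c): it guesses the offending odd number and, for (c), the thread. Determinization and complementation~\cite{Pit07} give a deterministic parity automaton for (a)--(c) with $2^{O(m\log m)}$ states and $O(m)$ priorities. Its product with $\HH$ is a parity game of size $|\Delta|\cdot2^{\poly(|X|)}$ with $O(m)$ priorities. So $\HH$ can be solved in time exponential in the size of $\G$.

Let $M\le(|\Gamma|+1)\cdot2^{\poly(|X|)}$ be the number of pairs of a position and a state of this automaton, and let $N_0=2^{M(|X|+1)+3}$.

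\begin{proposition}\label{prop:H}
The following are equivalent:
\begin{enumerate}
\item Eve ensures $\Bnd(N)\cap\Par$ from $(q_0,\bot)$ for some $N$;
\item Eve wins $\HH$;
\item Eve ensures $\Bnd(N_0)\cap\Par$ from $(q_0,\bot)$.
\end{enumerate}
\end{proposition}

Clearly 3 implies 1. The next two subsections prove the other implications.

\subsection{From a bounded strategy to the finite game}

Let $\sigma$ ensure $\Bnd(N)\cap\Par$, and let $T$ be the set of finite plays consistent with $\sigma$. For $u\in T$, let $\cnt(u)\in[N]^k$ be the vector of counter values after $u$. We order these vectors lexicographically, counter $1$ being the most significant.

A \emph{return from $u$} is a sequence $v$ of transitions such that $uv\in T$ and the stack first becomes lower than it is after $u$ at the last transition of $v$. Its exit consists of its last state and its label. Let $\Ret(u)$ be the set of exits of returns from $u$. For $x\in\Ret(u)$, let
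\[
m_u(x)=\max\{\cnt(uv)\mid v\text{ is a return from $u$ with exit }x\}.
\]
The maximum exists because $[N]^k$ is finite.

In $\HH$, Eve maintains some $u\in T$, initially empty, such that the position consists of the state after $u$, the top symbol after $u$, and $\Ret(u)$. In her own states she picks the transition $\sigma(u)$. Let $\delta$ be the transition of the round, so that $u\delta\in T$.
\begin{itemize}
\item If $\delta$ is a pop, it is a return from $u$, so Eve wins.
\item If $\delta$ is a skip, she picks $R'=\Ret(u\delta)$ and continues with $u\delta$.
\item If $\delta$ is a push, she picks $R'=\Ret(u\delta)$. For each $x'\in R'$ she fixes a return $v_{x'}$ from $u\delta$ with exit $x'$ that attains $m_{u\delta}(x')$, and picks $R_{x'}=\Ret(u\delta v_{x'})$. She continues with $u\delta$ if Adam enters, and with $u\delta v_{x'}$ if he jumps with $x'$.
\end{itemize}
These moves are legal. For a skip, prefixing $\delta$ to a return from $u\delta$ gives a return from $u$. For a push, prefixing $\delta v_{x'}$ to a return from $u\delta v_{x'}$ gives a return from $u$.

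In an infinite play of $\HH$, the successive values of $u$ converge to a play consistent with $\sigma$, and the forward labels are the labels of consecutive blocks of that play. Since it satisfies $\Par$, (a) holds. Since its counters are bounded, (b) holds.

For (c), consider a link $(x,g,x')$ of a round leading from $u$ to $u'$. We claim that there are a return $v'$ from $u'$ with $\cnt(u'v')=m_{u'}(x')$, and a sequence $v$ with least action $g$ (where $g=2k$ if $v$ is empty), such that $u'v'v$ extends $u$ by a return with exit $x$. For a skip or a jump, take any return $v'$ with exit $x'$ attaining the maximum, and let $v$ be empty. If Adam enters, take $v'=v_{x'}$, and let $v$ be a return from $u'v'$ whose exit is the $y$ defining the link. It follows that
\[
m_u(x)\ge\cnt(u'v'v).
\]

Suppose $g\ge2j-1$. Then $v$ leaves the counters $1,\dots,j-1$ unchanged and does not reset counter $j$. If $g=2j-1$, it also increments counter $j$. So, truncated to their first $j$ coordinates, the vectors satisfy $m_u(x)\ge m_{u'}(x')$, strictly if $g=2j-1$. An infinite thread whose least recurring action is $2j-1$ would thus give an infinite descending sequence in $[N]^j$. This proves (c), so 1 implies 2.

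\subsection{From the finite game to a bounded strategy}

Suppose Eve wins $\HH$. Fix a winning strategy $\rho$ that is positional in the product with the parity automaton.

\begin{lemma}\label{lem:pump}
Consider a finite play consistent with $\rho$, and let $p$ be odd.
\begin{enumerate}
\item If consecutive rounds all have forward action at least $p$, then at most $M$ of them have forward action $p$.
\item If all actions of a thread are at least $p$, then at most $M|X|$ of them equal $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If item~1 fails, two rounds with forward action $p$ start in the same position and automaton state. Adam can repeat the cycle between them forever, violating (b). If item~2 fails, two links with action $p$ start in the same position, automaton state and exit. Repeating the cycle also repeats the piece of thread between them, violating (c).\qed
\end{proof}

\noindent{\bf The strategy in $\G$.}
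While a play $\delta_0\delta_1\cdots$ of $\G$ is being built, Eve associates with each time $n$ a finite play $\pi_n$ of $\HH$ consistent with $\rho$. Its last position consists of the state and top symbol at time $n$ and a claim $R_n$. In her own states she picks the transition that $\rho$ picks after $\pi_n$. The play $\pi_0$ has no rounds, and $\pi_{n+1}$ is defined as follows.
\begin{itemize}
\item If $\delta_n$ is a skip or a push, $\pi_{n+1}$ extends $\pi_n$ by the round for $\delta_n$, where Adam enters in the case of a push. We call $n$ the \emph{parent} of $n+1$.
\item If $\delta_n$ is a pop matching the push $\delta_m$, then $\pi_{n+1}$ extends $\pi_m$ by the round for $\delta_m$ in which Adam jumps with $x'$. Here $x'$ consists of the target of $\delta_n$ and the label of $\delta_{m+1}\cdots\delta_n$. We call $m$ the parent of $n+1$.
\end{itemize}
In both cases, the round from a parent $n$ to its child $n'$ has the label of $\delta_n\cdots\delta_{n'-1}$ as its forward label.

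We check that the jump is legal. Since $\rho$ is winning, the target and label of $\delta_n$ form an exit in $R_n$. The play $\pi_n$ extends $\pi_{m+1}$ by skips and jumps only. Each such round, with forward label $s$, old claim $R$ and new claim $R'$, satisfies $s\cdot R'\subseteq R$. Hence $x'\in R_{m+1}$, as required.

The parent relation turns $\N$ into a tree with root $0$, in which each node has at most two children. The descendants of $n$, including $n$, form an interval $I(n)$. It ends with the pop that removes the symbol on top at time $n$, and is infinite if there is no such pop. The nodes with infinite interval form a branch, which is an infinite play consistent with $\rho$. By (a), the play $\delta_0\delta_1\cdots$ satisfies $\Par$.

When $I(n)$ is finite, let $\xi(n)$ be the exit formed by the last state and the label of the transitions in $I(n)$. By the argument above, $\xi(n)\in R_n$. For a child $n'$ of $n$, split $I(n)$ into three consecutive intervals $L$, $I(n')$, $K$. The definition of links gives the following.
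\begin{itemize}
\item[$(*)$] If $I(n)$ is finite, the round from $n$ to $n'$ outputs the link $(\xi(n),g,\xi(n'))$, where $g$ is the least action in $K$, or $2k$ if $K$ is empty.
\end{itemize}
Indeed, $K$ is empty for a skip or a jump. If Adam enters, then $K=I(n'')$ for the other child $n''$ of $n$, and the link is the one defined by $x'=\xi(n')$ and $y=\xi(n'')$.

\para{Bounding the counters.}
Let $p$ be odd, and let $J$ be a finite interval of times at which all actions are at least $p$. Let $P\subseteq J$ be the set of times with action $p$, and assume it is non-empty. We show that $|P|\le N_0$.

Start from $n_0=0$, and write $P_i=|P\cap I(n_i)|$. As long as $P_i\ge2$, let $n_{i+1}$ be a child of $n_i$ whose interval contains the most elements of $P$. Then $P_{i+1}+1\ge(P_i+1)/2$. The process stops at a node $n_f$ whose interval contains exactly one element $z$ of $P$. Split $I(n_i)$ into $L_i$, $I(n_{i+1})$, $K_i$ as above. We have $P_{i+1}=P_i$ unless $L_i$ or $K_i$ meets $P$.

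Let $i$ be least such that $L_i$ meets $P$, if there is one. The intervals $L_{i+1},\dots,L_{f-1}$ lie between an element of $P$ and $z$, hence inside $J$. Their least actions are the forward actions of consecutive rounds. By Lemma~\ref{lem:pump}, at most $M$ of these intervals meet $P$.

Now let $i$ be least such that $K_i$ meets $P$, if there is one. Then $I(n_{i+1})$ is finite. The intervals $K_{i+1},\dots,K_{f-1}$ lie between $z$ and an element of $P$, hence inside $J$. By $(*)$, their least actions are the actions of a thread through $\xi(n_{i+1}),\dots,\xi(n_f)$. By Lemma~\ref{lem:pump}, at most $M|X|$ of these intervals meet $P$.

So $P_i+1$ decreases at most $M+M|X|+2$ times, each time by a factor of at most two, and it ends at $2$. Therefore $|P|<N_0$. This shows that 2 implies 3, and proves Proposition~\ref{prop:H}.

\subsection{The upper bounds}

\noindent{\bf Hierarchical conditions.}
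Following~\cite{CF13}, let $\G^+$ be obtained from $\G$ by adding $2$ to all priorities and giving Eve a choice after each transition. She either continues, by a skip with label $(d+2,2k)$, or \emph{restarts}, by a skip with label $(1,0)$. A restart resets all counters, and a play satisfying $\Par$ has finitely many restarts. Hence:
\begin{itemize}
\item if Eve ensures $\Bnd(N)\cap\Par$ in $\G^+$, she ensures $\LBnd(N)\cap\Par$ in $\G$;
\item if she ensures $\LBnd(N)\cap\Par$ in $\G$, she ensures $\Bnd(N+1)\cap\Par$ in $\G^+$.
\end{itemize}
For the second point, she restarts whenever a counter reaches $N+1$. This happens at most once within a suffix that is in $\Bnd(N)$.

By Theorem~\ref{thm:collapse} and Proposition~\ref{prop:H}, Eve wins $\G$ from $(q_0,\bot)$ if and only if she wins the finite game associated with $\G^+$. This is decidable in exponential time. If she wins, she ensures $\LBnd(N)\cap\Par$ for some
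\begin{equation}\label{eq:N}
N\le 2^{(|\Gamma|+1)\cdot2^{\poly(|Q|,d,k)}}.
\end{equation}

The same estimate holds from all configurations, by a standard decomposition (see~\cite{Ser03}). For $a\in\Gamma$ and $Z\subseteq Q$, let $\G_{a,Z}$ be the game in which $a$ acts as the bottom symbol. Popping it into a state $r$ leads to a sink, which is winning if and only if $r\in Z$. For a prefix-independent condition, Eve wins $\G$ from $(q,aw)$ if and only if she wins $\G_{a,Z}$ from $(q,\bot)$, where $Z$ is the set of states $r$ such that she wins $\G$ from $(r,w)$. Choose $N$ as in~\eqref{eq:N} for $\G$ and for all the games $\G_{a,Z}$, which have $|Q|+2$ states. By induction on the stack height, the conditions $\Bnd\cap\Par$ and $\LBnd(N)\cap\Par$ have the same winning configurations.

\para{Arbitrary conditions.}
We use the known conversion to hierarchical counters (see~\cite{BC06,CL10}), and include a proof for the sake of the bounds. Store in the control state an ordered list of the $k$ counters. Given a transition, let $j$ be the first place in the list whose counter it affects. The new action is $2j-1$ if that counter is incremented, $2j-2$ if it is reset, and $2k$ if no counter is affected. The counters reset by the transition are then moved to the end of the list, and the others keep their order.

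\begin{lemma}\label{lem:lar}
If a play is in $\Bnd(N)$ for the original counters, it is in $\Bnd(N)$ for the new ones. If it is in $\Bnd(N)$ for the new counters, it is in $\Bnd(k(N+1)^k)$ for the original ones. This holds for any initial list.
\end{lemma}

\begin{proof}
In a factor whose actions are all at least $2j-1$, the first $j$ places of the list do not change. The counter in place $j$ is never reset, and each action $2j-1$ increments it. This gives the first claim.

Now take a factor that never resets an original counter $\gamma$. The place of $\gamma$ never increases, so the factor consists of at most $k$ segments in which this place is constant, separated by at most $k-1$ transitions. In a segment where the place is $j$, none of the first $j$ counters of the list is reset. So each action is either odd and at most $2j-1$, or at least $2j$. Actions of the first kind increase the vector of the first $j$ new counters lexicographically, and the others leave it unchanged. Each increment of $\gamma$ gives an action of the first kind, so the segment has fewer than $(N+1)^j$ of them.\qed
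\end{proof}

The new game has $|Q|\cdot k!$ states and the same winner. Together with~\eqref{eq:N}, this gives all the upper bounds of Theorem~\ref{thm:pd}. The $\EXP$-hardness in item~2 holds without any counter~\cite{Wal01}.

\subsection{The lower bound on the complexity}
\label{sec:hard}

We reduce from acceptance by alternating Turing machines with exponential space, which is $2\EXP$-hard~\cite{CKS81}. After the usual normalizations, with the input built into the machine, an instance is as follows.

We are given $n$ in unary and an alphabet $\Sigma$, some of whose symbols are \emph{accepting}. A configuration is a map $C:\mathbb{Z}/2^n\mathbb{Z}\to\Sigma$. The initial configuration $C_0$ has a start symbol at address $0$ and blanks elsewhere, none of them accepting. We are also given two maps $f_0,f_1:\Sigma^3\to\Sigma$. Eve and Adam alternately choose bits $\beta_1,\beta_2,\dots$, which determine
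\[
C_t(a)=f_{\beta_t}\bigl(C_{t-1}(a-1),C_{t-1}(a),C_{t-1}(a+1)\bigr).
\]
The machine accepts if Eve can force an accepting symbol to appear. If she can, she can do so within a bounded number of steps. If she cannot, Adam can avoid accepting symbols forever.

We build a pushdown game of polynomial size in which all priorities are $0$. It has a counter $\gamma$, and counters $\gamma_{j,\beta}$ for $0\le j<n$ and $\beta\in\{0,1\}$. We write $a_j$ for the $j$-th bit of an address $a$. From a state called the \emph{hub}, Adam either asks for a transcript or starts an audit, and both choices reset $\gamma$.

\para{Transcripts.}
Eve pushes a sequence of \emph{blocks}, numbered $0,1,2,\dots$, with separators between blocks and between transcripts. Before block $t\ge1$ the appropriate player chooses $\beta_t$, which the control keeps while the block is written. A block is a sequence of \emph{records} chosen by Eve, in any order and of any length.

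A record of block $t\ge1$ is given by an address $a$ and symbols $x_{-1},x_0,x_1$. Its \emph{premises} are the three pairs $(a+i,x_i)$, and its \emph{conclusion} is $(a,f_{\beta_t}(x_{-1},x_0,x_1))$. It is pushed as $n$ letters from $\{0,1\}^3$, holding the bits of $a-1$, $a$ and $a+1$, followed by one letter holding the four symbols. Eve chooses the bits of $a$, least significant first, and the control computes the other two tracks using a carry and a borrow. A record of block $0$ has no premises, and its conclusion is $(a,C_0(a))$. The control enforces this by remembering whether $a=0$.

Eve may end the transcript, and return to the hub, only just after a record whose conclusion has an accepting symbol. Every step of a transcript increments $\gamma$, so she loses if she never ends it.

\para{Audits.}
The whole stack is popped, after which the play returns to the hub. In each transcript Adam may \emph{challenge} at most one premise $(a,x)$, in a record of some block $t\ge1$.
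\begin{enumerate}
\item As this record is popped, $\gamma_{j,1-a_j}$ is reset for every $j$. The control remembers $x$, and pops the rest of block $t$.
\item While popping block $t-1$, Eve must select a record with a conclusion of the form $(a',x)$. If she selects none, the play enters a sink that increments $\gamma$ forever.
\item As the selected record is popped, $\gamma_{j,1-a'_j}$ is incremented for every $j$.
\end{enumerate}
There are no other counter actions. The control never stores an address, so it has polynomial size.

\begin{lemma}\label{lem:hard}
Eve wins this game from the hub with empty stack if and only if the machine accepts.
\end{lemma}

\begin{proof}
Suppose the machine accepts. Eve chooses her bits so as to reach acceptance in a bounded number of steps. In each block she writes the true record for every address, stopping as soon as a conclusion is accepting. Her transcripts have bounded length, so $\gamma$ is bounded. She answers every challenge with $a'=a$. Each increment of a counter $\gamma_{j,\beta}$ then follows a reset of it in the same challenge, so these counters never exceed $1$.

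Suppose the machine rejects. In every transcript Adam chooses his bits so that no $C_t$ contains an accepting symbol. Call a conclusion $(a,x)$ of block $t$ \emph{false} if $C_t(a)\ne x$. The last conclusion of a finished transcript is false. Take a false conclusion in the earliest possible block $t$. Then $t\ge1$, and one of the premises $(a,x)$ of that record satisfies $C_{t-1}(a)\ne x$. By minimality of $t$, no record of block $t-1$ has conclusion $(a,x)$. We say that the transcript has a \emph{flaw at $a$}.

Adam plays in phases $m=1,2,\dots$. In phase $m$ he asks for $mn2^n$ transcripts. Some address $a$ is then a flaw of at least $mn$ of them. He starts an audit, challenges a flaw at $a$ in each of these, and makes no other challenge. No counter $\gamma_{j,a_j}$ is reset during this audit. Unless she enters the sink, Eve answers each challenge with some $a'\ne a$, which increments at least one of these $n$ counters. So one of them reaches $m$. As this happens for every $m$, Adam wins.\qed
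\end{proof}

This proves item~1 of Theorem~\ref{thm:pd}.

\subsection{The lower bound on the collapse}

Apply the construction above to a deterministic machine ($f_0=f_1$) that counts in binary, so that its first accepting configuration is $C_D$ with $D\ge2^{2^n-2}$. We modify the game as follows.

Each block $t\ge1$ is preceded on the stack by a \emph{flag}, which is pushed with value $0$. When Eve ends a transcript, Adam either returns to the hub or orders a \emph{redo}. In a redo, the control pops the blocks of the current transcript down to and including the topmost one with flag $0$. It changes this flag to $1$, and Eve resumes writing from that block. If no flag is $0$, the transcript is erased and the play returns to the hub. All these steps increment $\gamma$.

Eve still wins by writing true records. Her transcripts then end with block $D$, and their flags form a binary counter. So there are at most $2^D$ redos between two visits to the hub, and $\gamma$ is bounded.

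We now give a strategy for Adam that defeats $\LBnd(N)$ for every $N<2^D$. If a finished transcript ends before block $D$, its last conclusion is false, so it has a flaw. In that case Adam keeps it and returns to the hub. Otherwise he orders a redo. In phase $m$ he waits until he has kept $mn2^n$ transcripts, and then audits as in Lemma~\ref{lem:hard}.

If the play eventually stays away from the hub, then $\gamma$ is unbounded. Before a transcript is erased, the flags of blocks $1,\dots,D$ have gone from $0^D$ to $1^D$, and each redo adds at most one to the binary number they represent. So $\gamma$ has reached $2^D$. If there are infinitely many erasures, the play is therefore not in $\LBnd(N)$. In the remaining case Adam completes all his phases, and the counters are unbounded.

The collapse bound is thus at least $2^D$, which completes the proof of Theorem~\ref{thm:pd}.

\section{Pushdown games with finitary and cost-parity conditions}

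Encoding a finitary parity condition with one counter per odd priority, and a record of all pending requests, makes the state space exponentially larger. Restarts let us use one counter and polynomially many states.

\begin{theorem}\label{thm:pdcost}
Solving pushdown games with finitary parity or cost-parity conditions is $\EXP$-complete. In the finitary case, Eve has a positional strategy that ensures $\CP(N)$ from all her winning configurations, with $N$ doubly exponential in the size of the game.
\end{theorem}

\begin{proof}
Pushdown reachability games are $\EXP$-hard~\cite{Wal01}. They are finitary B\"uchi games once the target is turned into a sink, which gives the lower bound.

For the upper bound, there are finitely many transitions, so replacing each positive cost by $1$ does not change the condition. We build an $\omega B$ game $\G'$ with one counter. Its control also stores a value $p$, initially $\infty$, which is updated like the second component of an urgency in Section~\ref{sec:pos}. A transition resets the counter if the new value of $p$ is $\infty$, and otherwise adds its cost to the counter. All priorities are increased by $2$. After each transition Eve may restart, which sets $p$ to $\infty$, resets the counter and has priority $1$. Thus $p$ is the least priority of a pending request made since the last restart.

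A winning play of $\G'$ has finitely many restarts, and the underlying play satisfies $\Par$. While a request made after the last restart is pending, the counter is not reset and accumulates all costs. So if the play of $\G'$ is in $\LBnd(N)$, the underlying play is in $\CP(N)$. Hence if Eve wins $\G'$, she wins the original game.

Conversely, let Eve follow a winning strategy of the original game, and restart whenever the counter exceeds the number of earlier restarts. The underlying play has a suffix in which every request is answered with cost at most some $b$. Consider the play after a restart in this suffix. Between two resets, $p$ is non-increasing and takes at most $\ell$ finite values. While it keeps one value, one and the same request is pending. So the counter stays at most $\ell b$. It follows that there are finitely many restarts. The counter is then bounded and $\Par$ holds, so Eve wins $\G'$.

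The game $\G'$ has polynomial size, so Theorem~\ref{thm:pd} gives membership in $\EXP$. In the finitary case it also gives a doubly exponential bound on $b(v)$, valid for all winning configurations $v$. Theorem~\ref{thm:pos} then provides the positional strategy.\qed
\end{proof}

\para{Conclusion.}
Eve needs no memory for finitary parity or cost-parity conditions on any arena, and the exact price of playing positionally is a factor $\ell$ in the response bound. On pushdown arenas these games are $\EXP$-complete, like parity games, whereas unrestricted counters lead to $2\EXP$-completeness. The strategies we construct for pushdown $\omega B$ games use a stack as memory, and we have not determined whether finite memory always suffices for them.

\end{document}
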